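\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\cc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\H}{\cc H}
\newcommand{\A}{\cc A}
\newcommand{\BV}{\cc B(V_\sigma)}
\newcommand{\Nb}{\overline N}
\newcommand{\inv}{^{-1}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Largest $C^*$-completions and trees]{Largest $C^*$-completions of generalised Hecke algebras and actions on trees}
\author{Claude}
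\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(G,H)$ be a Hecke pair and $\sigma$ a finite-dimensional unitary representation of $H$, with no restriction on its range. We give a necessary and sufficient condition for the generalised Hecke algebra $\H_\sigma(G,H)$ to have a largest $C^*$-completion, for a class of pairs that includes those with $H\trianglelefteq N\trianglelefteq G$ and those coming from actions on locally finite trees. The completion exists if and only if $\sigma$ is a type in the sense of Bushnell and Kutzko, and it is then a corner of $C^*(G_\sigma)\otimes\BV$. The condition can be tested on stabilisers. Applications include Baumslag--Solitar groups, virtually free groups and $p$-adic groups of rank one. For arbitrary Hecke pairs both directions of the criterion fail.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(G,H)$ be a Hecke pair, so that $H$ is commensurable with each of its conjugates in $G$. Let $\sigma$ be a unitary representation of $H$ on a finite-dimensional space $V_\sigma\neq0$. We call $(G,H,\sigma)$ a \emph{Hecke triple}. Its \emph{generalised Hecke algebra} $\H_\sigma(G,H)$ is the $*$-algebra of those $f:G\to\BV$ which are supported on finitely many double cosets and satisfy
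$$
f(hxk)=\sigma(h)f(x)\sigma(k)\quad\text{for }h,k\in H,\ x\in G.
$$
Unlike a group algebra, it need not have a largest $C^*$-completion. Hall \cite{H} showed this for $(SL_2(\Q_p),SL_2(\Z_p))$ with $\sigma$ trivial. We ask when a largest completion exists, and what it is.

For $\sigma$ of finite range, Landstad and Larsen realise $\H_\sigma(G,H)$ as a corner $p_\sigma C_c(G_\sigma,\BV)p_\sigma$, where $G_\sigma$ is a Schlichting completion \cite[Theorem 2.8]{LL}. When moreover $\dim\sigma=1$, they obtain the largest completion as a corner of a group $C^*$-algebra in two cases. In the first, $H\trianglelefteq N\trianglelefteq G$ and $\sigma$ is invariant under $N$ \cite[Corollary 6.6]{LL}. In the second, the support of the algebra is a group which is directed with respect to $H$ \cite[Proposition 7.2]{LL}. For trivial $\sigma$ these results go back to Kaliszewski, Landstad and Quigg \cite{KLQ}, who built on \cite{T}, and Palma \cite{P1,P2} has found many further sufficient conditions.

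For groups acting on trees, the closest work is by Baumgartner, Laca, Ramagge and Willis \cite{BLRW}. They decide the question for trivial $\sigma$ and geometric stabilisers in highly transitive groups, by computing the algebra. A related problem is whether unitary modules over a Hecke algebra come from unitary representations of the group. Barbasch and Moy \cite{BM} solved it for Iwahori subgroups of split $p$-adic groups. Recently Caprace, Lou\'e and Thom \cite{CLT} have treated chamber stabilisers in groups acting on buildings, and Ciubotaru \cite{Ci} has treated types whose Hecke algebras have an affine presentation.

Our main result, Theorem~\ref{main}, is a necessary and sufficient condition valid for every $\sigma$. We assume that $G$ acts on a tree, that $H$ has finite orbits, and that $H$ lies in a normal subgroup whose vertex stabilisers are locally finite relative to $H$. Then $\H_\sigma(G,H)$ has a largest $C^*$-completion exactly when $\sigma$ is a \emph{type}, that is, when submodules of $G$-modules generated by $\sigma$ are again generated by $\sigma$. In that case the completion is the corner determined by $p_\sigma$. No transitivity is needed, and nothing need be known about the multiplication in $\H_\sigma(G,H)$. When the tree is a point, we obtain the corner description of \cite[Corollary 6.6]{LL} with all three hypotheses on $\sigma$ removed. The theorem also covers every subgroup commensurable with a vertex stabiliser in a locally finite tree.

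One would like the same criterion for all Hecke triples. This is false in both directions, see Examples~\ref{ex1} and \ref{ex2}, and we do not have a criterion for the general case.

In section~\ref{s1} we extend the corner realisation to infinite range; a completion in this generality is due to Curtis \cite{Cu}. Section~\ref{s2} relates types and positivity to local units in an ideal. In section~\ref{s3} we derive an obstruction from any action on a tree, using the embeddings of trees in hyperbolic space studied by Burger, Iozzi and Monod \cite{BIM}. The main theorem is proved in section~\ref{s4}. The local units constructed there are analogues of the support projections of Meyer and Solleveld \cite{MS}. The last section contains applications and the two counterexamples.

\smallskip
\noindent\textbf{Conventions.}
As in \cite{LL}, the operations in $\H_\sigma(G,H)$ are
$$
fg(x)=\sum_{y\in G/H}f(y)g(y\inv x),\qquad f^*(x)=\Delta(x\inv)f(x\inv)^*,
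$$
where $\Delta(x)=|HxH/H|/|Hx\inv H/H|$. A largest $C^*$-completion exists when $\sup_\pi\|\pi(f)\|<\infty$ for every $f$, the supremum being over all $*$-representations by bounded operators on Hilbert spaces. We regard the elements of a locally compact group as multipliers of its convolution algebra. Groups act on trees without inversions, as can be arranged by subdividing, and $G_s$ is the stabiliser of a vertex or edge $s$. The distance to an edge means the distance to its midpoint.

\section{Hecke triples and their completions}\label{s1}

\begin{defn}
A \emph{completion} of $(G,H,\sigma)$ is a locally compact group $L$ with a compact open subgroup $M$ and a homomorphism $\phi:G\to L$ with dense range, such that $\phi\inv(M)=H$ and $\sigma$ extends along $\phi$ to a continuous representation of $M$. We denote the extension by $\sigma$, and normalise left Haar measure $\mu$ by $\mu(M)=1$.
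\end{defn}

In a completion $\phi(H)$ is dense in $M$. Moreover, $\phi$ induces bijections $G/H\to L/M$ and $H\backslash G/H\to M\backslash L/M$.

\begin{prop}\label{completion}
Suppose that $G$ acts on a set $Z$, possibly empty, in which $H$ has finite orbits. Let $\phi$ be the direct sum of $\Ind_H^G\sigma$ and the permutation representation on $\ell^2(Z)$. Let $L$ and $M$ be the closures of $\phi(G)$ and $\phi(H)$ in the unitary group with the strong topology. Then $(L,M)$ is a completion, and the action on $Z$ extends to an action of $L$ with open stabilisers.
\end{prop}

\begin{proof}
The induced space is an orthogonal sum of copies $V_{xH}$ of $V_\sigma$, permuted by $G$, and $H$ acts on $V_H$ by $\sigma$. Since $H$ has finite orbits in $G/H$ and in $Z$, the space of $\phi$ is an orthogonal sum of finite-dimensional $H$-invariant subspaces. Hence $M$ is compact.

For a unit vector $\xi\in V_H$, the open neighbourhood $\{x\in L\mid(x\xi\mid\xi)\neq0\}$ of the identity meets $\phi(G)$ only in $\phi(H)$. It is therefore contained in $M$, and $M$ is open. As $M$ preserves $V_H$, we have $\phi\inv(M)=H$, and restriction to $V_H$ extends $\sigma$. Finally, the standard basis of $\ell^2(Z)$ is closed and discrete, so $L$ permutes it with open stabilisers.
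\end{proof}

We write $(G_\sigma,H_\sigma)$ for the completion obtained from $Z=\emptyset$. For reduced triples with finite range it is the Schlichting completion of \cite{LL}, by Lemma 4.1 there. In general it need not be totally disconnected.

\begin{thm}\label{corner}
Let $(L,M)$ be a completion of $(G,H,\sigma)$. Then $p_\sigma:=\chi_M\sigma$ is a self-adjoint projection, and $f\mapsto f\circ\phi$ is a $*$-isomorphism of $p_\sigma C_c(L,\BV)p_\sigma$ onto $\H_\sigma(G,H)$. The right module
$$
X:=C_c(L,\BV)p_\sigma,
$$
its inner product $\langle f,g\rangle_R=f^*g$, and the $C^*$-completion $p_\sigma(C^*(L)\otimes\BV)p_\sigma$ do not depend on the choice of $(L,M)$.
\end{thm}

\begin{proof}
Direct calculation shows that $p_\sigma$ is a projection and that $X$ consists of the compactly supported $f$ with $f(xm)=f(x)\sigma(m)$ for $m\in M$. The corner consists of those which also satisfy $f(mx)=\sigma(m)f(x)$. For $f\in\H_\sigma(G,H)$, the formula $\tilde f(\phi(x)m)=f(x)\sigma(m)$ defines an element of $X$. It lies in the corner because $\phi(H)$ is dense in $M$, and $f\mapsto\tilde f$ is inverse to the given map. Products agree because the convolution integrand is constant on left cosets of $M$. Computing $\mu(M\phi(x)M)$ with left and with right cosets shows that the modular function of $L$ extends $\Delta$, so the involutions agree.

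The representation $\Ind_M^L\sigma$ extends $\Ind_H^G\sigma$. It gives a continuous homomorphism $L\to G_\sigma$ which maps $M$ onto $H_\sigma$, and hence is open and surjective. Its kernel is a compact subgroup of $\ker\sigma\subseteq M$. The normalised Haar measure of this kernel is a central projection which dominates $p_\sigma$, and it cuts $C_c(L)$ and $C^*(L)$ down to $C_c(G_\sigma)$ and $C^*(G_\sigma)$. This proves the last claim.
\end{proof}

We identify $\H_\sigma(G,H)$ with the corner from now on.

\section{Types and positivity of the inner product}\label{s2}

Fix a completion $(L,M)$. For a compact open subgroup $K$, let $R(K)$ be the span of the coefficients of its finite-dimensional representations, extended by zero to $L$. It is an algebraic direct sum of matrix algebras. Since compact open subgroups are commensurable,
$$
\A:=\operatorname{span}\{xf\mid x\in L,\ f\in R(K)\}
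$$
does not depend on $K$. It is a dense $*$-subalgebra of $C^*(L)$, stable under left and right translations. For an open subgroup $S$, let $\A(S)$ consist of the elements of $\A$ supported in $S$. Restriction to $S$ is a $*$-preserving $\A(S)$-bimodule map $\A\to\A(S)$, and $\A(K)=R(K)$.

The coefficients of $\sigma$ span a finite-dimensional ideal of $R(M)$. Let $q$ be its unit, and put
$$
J:=\A q\A,\qquad I:=\overline J\subseteq C^*(L),\qquad
\Sigma:=\Big\{\sum_{i=1}^nc_iqc_i^*\Bigm| n\geq1,\ c_i\in\A\Big\}.
$$
Here and below, products of subspaces denote linear spans. Elements of $X$ have their matrix entries in $\A q$. The projection $p_\sigma$ generates the finite-dimensional $C^*$-algebra $qR(M)\otimes\BV$ as an ideal, so $q\otimes1$ is a finite sum of elements $cp_\sigma c^*$. Hence every $y\in\Sigma$ has a finite decomposition
\begin{equation}\label{sos}
y\otimes1=\sum_kd_kd_k^*\quad\text{with }d_k\in X.
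\end{equation}

\begin{defn}
A complex $G$-module is \emph{generated by $\sigma$} if it is a quotient of a direct sum of copies of $\C[G]\otimes_{\C[H]}V_\sigma$. We call $\sigma$ a \emph{type} if all submodules of such modules are generated by $\sigma$.
\end{defn}

No topology is involved. For an irreducible smooth representation of a compact open subgroup of a reductive $p$-adic group, this is the notion of Bushnell and Kutzko \cite{BK}.

We say that $J$ \emph{has local units} if for each finite $F\subseteq J$ there is $u\in J$ with $uf=f$ for all $f\in F$.

\begin{lem}\label{type}
The representation $\sigma$ is a type if and only if $J$ has local units.
\end{lem}

\begin{proof}
By passing to complex conjugate modules, we see that $\sigma$ is a type if and only if $\bar\sigma$ is. Under left translation $qR(M)$ has the same irreducible constituents as $\bar\sigma$, and $\A q$ is the $G$-module induced from it.

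Let $Y$ be a $G$-submodule of a direct sum of copies of $\A$. Its vectors are $M$-finite and $\phi(H)$ is dense in $M$, so $Y$ is stable under $M$, $L$ and $\A$. The space $qY$ is the sum of the $H$-submodules isomorphic to irreducible constituents of $\bar\sigma$. Thus $Y$ is generated by $\bar\sigma$ exactly when $Y=JY$.

In particular $J^{\oplus n}$ is generated by $\bar\sigma$. If $\bar\sigma$ is a type and $f\in J^{\oplus n}$, then $f\in\A f=J\A f=Jf$, which gives local units. Conversely, local units give $Y=JY$ for every submodule $Y$ of a direct sum of copies of $\A q$. Any submodule of a module generated by $\bar\sigma$ is a quotient of such a $Y$.
\end{proof}

Following \cite{KLQ}, the inner product on $X$ is \emph{positive} if each $\langle f,f\rangle_R$ is a finite sum $\sum h_k^*h_k$ with $h_k\in\H_\sigma(G,H)$. Part (b) below adapts \cite[Proposition 5.5]{KLQ}.

\begin{prop}\label{positive}
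\textnormal{(a)} If $J$ has local units belonging to $\Sigma$, then the inner product on $X$ is positive.

\textnormal{(b)} If the inner product is positive, then $p_\sigma(C^*(L)\otimes\BV)p_\sigma$ is the largest $C^*$-completion of $\H_\sigma(G,H)$.
\end{prop}

\begin{proof}
For (a), let $f\in X$ and choose a left unit $u\in\Sigma$ for its entries. By \eqref{sos},
$$
f^*f=f^*(u\otimes1)f=\sum_k(d_k^*f)^*(d_k^*f),
$$
and each $d_k^*f$ lies in $\H_\sigma(G,H)$.

For (b), take a $*$-representation $\pi$ of $\H_\sigma(G,H)$ and a unit vector $\xi$. The form $(f\mid g)=(\pi(g^*f)\xi\mid\xi)$ on $X$ is positive semidefinite. Left translations preserve it. Since vectors of $X$ are $M$-finite, they define a continuous unitary representation of $L$ on the Hausdorff completion, and $\BV$ acts by a commuting $*$-representation. The resulting representation $\Pi$ of $C^*(L)\otimes\BV$ satisfies $\Pi(h)p_\sigma=h$ for $h\in\H_\sigma(G,H)$. Hence $\|\pi(h)\xi\|=\|\Pi(h)p_\sigma\|\leq\|h\|$.
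\end{proof}

\section{An obstruction from actions on trees}\label{s3}

Suppose that a completion $L$ acts on a tree $T$ with open stabilisers. For an edge $e$, let $E_e:\A\to\A(L_e)$ denote restriction. The compact group $M$ has finite orbits, so it fixes a vertex $o$. In this section there is no further assumption on the action.

\begin{prop}\label{obstruction}
Suppose that $\H_\sigma(G,H)$ has a largest $C^*$-completion. Let $e$ be an edge on the geodesic between vertices $v$ and $w$, and let $r\in\A(L_v)$ and $r'\in\A(L_w)$ be projections belonging to $\Sigma$. Then
$$
E_e(a)E_e(b)\in I\quad\text{for all }a\in\A(L_v)r,\ b\in r'\A(L_w).
$$
\end{prop}

\begin{proof}
Fix $\lambda>1$. As in \cite{BIM}, define an $L$-invariant Hermitian form on the vector space with basis the vertices of $T$ by
$$
[\delta_x,\delta_y]=-\lambda^{d(x,y)}.
$$
For adjacent vertices $x,y$ put $\varepsilon_{xy}=(\lambda^2-1)^{-1/2}(\delta_y-\lambda\delta_x)$. Then
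\begin{equation}\label{eps}
\begin{gathered}
[\varepsilon_{xy},\delta_z]=0\quad\text{if $z$ is closer to $x$ than to $y$},\\
[\varepsilon_{xy},\varepsilon_{xy}]=1,\qquad[\varepsilon_{yx},\varepsilon_{xy}]=-\lambda.
\end{gathered}
\end{equation}
So for each vertex $z$, the vectors $\varepsilon_{xy}$ for the edges pointing away from $z$ form an orthonormal basis of $\delta_z^\perp$. Let $\cc K$ be the Hilbert completion for the norm $\|\zeta\|^2=[\zeta,\zeta]+2|[\zeta,\delta_o]|^2$. The form extends to $\cc K$ with $|[\zeta,\zeta']|\leq\|\zeta\|\|\zeta'\|$, and
$$
\|g\zeta\|^2\leq(1+2\|\delta_{g\inv o}\|^2)\|\zeta\|^2\quad\text{for }g\in L.
$$
Thus $L$ acts on $\cc K$ by a strongly continuous representation, bounded on compact sets, which preserves the form.

Choose a unitary representation $U$ of $L$ on a space $\cc U$ whose integrated form has kernel $I$. Let $\Pi$ be the tensor product representation on $\cc U\otimes\cc K$. It preserves the tensor product form, again written $[\cdot,\cdot]$, which is positive on each $\cc U\otimes\delta_z^\perp$. We let $\A\otimes\BV$ act on $\cc U\otimes\cc K\otimes V_\sigma$.

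Since $M$ fixes $o$ and $U(q)=0$, the range of $\Pi(q)$ lies in $\cc U\otimes\delta_o^\perp$. The range $W$ of $p_\sigma$ is therefore a closed subspace of $\cc U\otimes\delta_o^\perp\otimes V_\sigma$, where the form equals the Hilbert inner product. So we obtain a $*$-representation $\pi_\lambda$ of $\H_\sigma(G,H)$ by bounded operators on $W$.

Write $r\otimes1=\sum d_kd_k^*$ and $r'\otimes1=\sum d'_ld_l'^*$ as in \eqref{sos}, and fix a unit vector $\theta\in V_\sigma$. Suppose that $\zeta=\Pi(r)\zeta$ and $\zeta'=\Pi(r')\zeta'$. The vectors $\zeta_k=d_k^*(\zeta\otimes\theta)$ and $\zeta'_l=d_l'^*(\zeta'\otimes\theta)$ lie in $W$, and
\begin{gather*}
\sum_k\|\zeta_k\|^2=[\zeta,\zeta],\qquad\sum_l\|\zeta'_l\|^2=[\zeta',\zeta'],\\
[\zeta',\zeta]=\sum_{k,l}\bigl(\pi_\lambda(d_k^*d'_l)\zeta'_l\mid\zeta_k\bigr).
\end{gather*}
By hypothesis there is a constant $C$, independent of $\lambda$, such that
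\begin{equation}\label{bound}
|[\zeta',\zeta]|\leq C\,[\zeta,\zeta]^{1/2}[\zeta',\zeta']^{1/2}.
\end{equation}

Let $x$ and $y$ be the ends of $e$, with $x$ closer to $v$. For unit vectors $\xi,\eta\in\cc U$ take
$$
\zeta=\Pi(a^*)(\xi\otimes\varepsilon_{xy}),\qquad\zeta'=\Pi(b)(\eta\otimes\varepsilon_{yx}).
$$
These lie in the ranges of $\Pi(r)$ and $\Pi(r')$. As $L_v$ preserves the positive subspace $\cc U\otimes\delta_v^\perp$, we have $[\zeta,\zeta]\leq\|a\|_1^2$. Likewise $[\zeta',\zeta']\leq\|b\|_1^2$.

Now let $g\in L_v$ and $h\in L_w$. The edge $he$ is either $e$ or lies on the $w$-side of $e$. If $ge\neq e$, then $ge$ is another edge at the same distance from $v$ as $e$. In that case both ends of $he$ lie on the $v$-side of $ge$, and \eqref{eps} gives $[h\varepsilon_{yx},g\varepsilon_{xy}]=0$. By symmetry the same holds if $he\neq e$. If both $g$ and $h$ fix $e$, the value is $-\lambda$. Integrating over $g$ and $h$ gives
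$$
[\zeta',\zeta]=-\lambda\bigl(U(E_e(a)E_e(b))\eta\mid\xi\bigr).
$$
By \eqref{bound}, $\lambda\|U(E_e(a)E_e(b))\|\leq C\|a\|_1\|b\|_1$ for every $\lambda>1$. Hence $E_e(a)E_e(b)\in\ker U=I$.
\end{proof}

\section{The case when $G$ acts on a tree}\label{s4}

In this section we make the following assumption on the Hecke pair.

\begin{itemize}
\item[(H)] $G$ acts on a tree $T$ in which $H$ has finite orbits, and $H\subseteq N\trianglelefteq G$, where for every vertex $v$ and every finite $F\subseteq N_v$ the group $H\cap N_v$ has finite index in $\langle H\cap N_v,F\rangle$.
\end{itemize}

For example, (H) holds with $N=G$ if $T$ is locally finite and $H$ is commensurable with a vertex stabiliser.

Let $(L,M)$ be the completion given by Proposition~\ref{completion} for the set of vertices. Then $L$ acts on $T$, and $M$ fixes a vertex $o$. The closure $\Nb=\phi(N)M$ of $\phi(N)$ is an open normal subgroup.

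A compact subset of $\Nb_v$ is covered by finitely many cosets $\phi(x)(M\cap\Nb_v)$ with $x\in N_v$. By (H), it lies in a compact open subgroup of $\Nb_v$. The same follows for edge stabilisers. So for each vertex or edge $s$, the algebra
$$
A_s:=\A(\Nb_s)
$$
is a directed union of finite-dimensional $C^*$-algebras. We put $J_s:=I\cap A_s$. Note that $E_e$ maps $\A(\Nb)$ onto $A_e$.

\begin{thm}\label{main}
Let $(G,H,\sigma)$ be a Hecke triple satisfying \textnormal{(H)}. The following are equivalent.
\begin{enumerate}
\item[(i)] $\H_\sigma(G,H)$ has a largest $C^*$-completion.
\item[(ii)] $p_\sigma(C^*(G_\sigma)\otimes\BV)p_\sigma$ is the largest $C^*$-completion of $\H_\sigma(G,H)$.
\item[(iii)] The inner product on $X$ is positive.
\item[(iv)] $\sigma$ is a type.
\item[(v)] $E_e(J_v)E_e(J_w)\subseteq J_e$ whenever $e$ is an edge on the geodesic between vertices $v$ and $w$.
\end{enumerate}
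\end{thm}

Before the proof we describe the ideals $J_v$ without reference to $C^*(L)$. Call a family of ideals $D_v\subseteq A_v$ \emph{coherent} if $xD_vx\inv=D_{xv}$ for $x\in L$, and $D_v\cap A_e=D_w\cap A_e$ whenever $e$ is an edge with ends $v$ and $w$.

\begin{lem}\label{coherent}
\textnormal{(a)} $(J_v)$ is the smallest coherent family with $q\in J_o$.

\textnormal{(b)} Every projection in $J_v$ belongs to $\Sigma$. In particular $J_v=J\cap A_v$.
\end{lem}

\begin{proof}
Clearly $(J_v)$ is coherent and $q\in J_o$. Let $(D_v)$ be another such family, and put $D_e=D_v\cap A_e$ for an end $v$ of $e$. We construct a unitary representation of $L$ whose kernel in each $A_v$ is $D_v$. It will annihilate $q$, hence $I$, and this gives $J_v\subseteq D_v$.

Since $A_s$ is a dense directed union of finite-dimensional $C^*$-subalgebras of $C^*(\Nb_s)$, the quotient $Q_s=C^*(\Nb_s)/\overline{D_s}$ is the completion of $A_s/D_s$ in its unique $C^*$-norm. Hence $Q_e$ embeds in $Q_v$ when $v$ is an end of $e$. Fix an infinite cardinal $\kappa$ exceeding the cardinalities of all the $Q_s$ and their state spaces. Let $\rho_s$ be $\kappa$ copies of the universal representation of $Q_s$, viewed as a representation of $\Nb_s$.

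Every nondegenerate representation of $Q_e$ of dimension at most $\kappa$ is contained in $\rho_e$, and this applies to $\rho_v|_{\Nb_e}$. Conversely, states of $Q_e$ extend to $Q_v$, so $\rho_e$ is contained in $\rho_v|_{\Nb_e}$. These two representations are therefore unitarily equivalent. Also, conjugation by $x\in L$ carries $\rho_s$ to a representation equivalent to $\rho_{xs}$.

Let $T_0\subseteq T$ be a lift of a maximal subtree of $\Nb\backslash T$. By \cite[I.5.4]{Se}, $\Nb$ is obtained by amalgamating the groups $\Nb_v$, $v\in T_0$, along the edges of $T_0$, and adjoining one stable letter for each remaining orbit of edges. Working outwards from one vertex, we realise the $\rho_v$, $v\in T_0$, on a single Hilbert space so that they agree on the edge groups of $T_0$. We send each stable letter to a unitary implementing the required equivalence on its edge group.

This defines a unitary representation of $\Nb$. It is continuous because the $\Nb_v$ are open, and its kernel in every $A_v$ is $D_v$. Induce it to $L$. The restriction of the result to $\Nb$ is a direct sum of $L$-conjugates, so by coherence its kernel in $A_v$ is still $D_v$. This proves (a).

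For (b), put $D_v=\{a\in A_v\mid aa^*\in\Sigma\}$. If $F$ is a finite-dimensional $*$-subalgebra of $A_v$, then $\Sigma\cap F$ is a cone of positive elements stable under $y\mapsto cyc^*$ for $c\in F$. If one of its elements has a nonzero component in a simple summand of $F$, the cone contains all positive elements of rank one in that summand. So $\Sigma\cap F$ is the positive part of an ideal of $F$, and this ideal is $D_v\cap F$. Thus $D_v$ is an ideal. The family is coherent and contains $q$, so $J_v\subseteq D_v$ by (a). This gives the first claim. The second follows because every element of $J_v$ has a projection in $J_v$ as a unit.
\end{proof}

\begin{rem}
If the groups $\Nb_s$ are compact, an ideal of $A_s$ amounts to a set of irreducible representations. A representation of $\Nb_e$ belongs to $D_v\cap A_e$ exactly when all constituents of the representation induced from it to $\Nb_v$ belong to $D_v$. So the $J_s$ are found from $\sigma$ by conjugation, restriction and induction among compact groups.
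\end{rem}

\begin{lem}\label{units}
If \textnormal{(v)} holds, then $J$ has local units belonging to $\Sigma$.
\end{lem}

\begin{proof}
For a finite subtree $S$ put $J[S]=\sum_{v\in S}J_v\A$. Since $J$ is spanned by the spaces $xqx\inv\A$ with $x\in L$, each finite $F\subseteq J$ lies in some $J[S]$. We show by induction on the size of $S$ that there are projections $r_1,\dots,r_n\in\Sigma$ with
\begin{equation}\label{kill}
(1-r_n)\cdots(1-r_1)F=\{0\}.
\end{equation}
If $S$ is a single vertex $v$, one projection in $J_v$ suffices, and it lies in $\Sigma$ by Lemma~\ref{coherent}.

Otherwise let $w$ be a leaf of $S$, let $e$ be its edge, and let $S'$ be the rest of $S$. Write the elements of $F$ as sums of finitely many terms $af$ with $a\in J_v$, $v\in S$ and $f\in\A$. For the terms with $v\in S'$, decompose $a$ along the right cosets of $\Nb_v\cap L_e$:
$$
a=\sum_ia_ix_i,\qquad x_i\in\Nb_v,\quad a_i=E_e(ax_i\inv)\in E_e(J_v).
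$$
All the $a_i$ are supported in $\Nb_e\subseteq\Nb_w$. Choose a compact open subgroup $K$ of $\Nb_w$ containing their supports, and also the supports of those $a$ which come from terms with $v=w$. The ideal $J_w\cap R(K)$ contains a central projection $r$ of $R(K)$ such that $ra=a$ for the latter elements. So $1-r$ annihilates the terms with $v=w$.

Decompose $r=\sum_jb_jy_j$ in the same way, with $b_j\in E_e(J_w)$ and $y_j\in\Nb_w$. For a term with $v\in S'$, centrality of $r$ and (v) give
$$
raf=\sum_ia_irx_if=\sum_{i,j}a_ib_jy_jx_if\in J_e\A\subseteq J[S'].
$$
Thus $(1-r)F\subseteq J[S']$. As $r\in\Sigma$, the induction is complete.

Now put $c_0=1$ and $c_j=(1-r_j)c_{j-1}$. Then
$$
u:=1-c_n^*c_n=\sum_{j=1}^nc_{j-1}^*r_jc_{j-1}
$$
belongs to $\Sigma$, and \eqref{kill} gives $uf=f$ for $f\in F$.
\end{proof}

\begin{lem}\label{extremal}
If $J$ has local units, then \textnormal{(v)} holds.
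\end{lem}

\begin{proof}
Let $e$ lie between $v$ and $w$, and take $a\in J_v$ and $b\in J_w$. Choose a compact open subgroup $K$ of $\Nb_e$ containing the supports of $E_e(a)$ and $E_e(b)$. Let $D$ be the ideal of $R(K)$ generated by $E_e(a)E_e(b)$, and let $r$ be its unit. Then $D$ is finite-dimensional and
\begin{equation}\label{D}
D=DE_e(a)D=DE_e(b)D.
\end{equation}
It suffices to prove that $r\in J$. By Lemma~\ref{coherent}, $Da+Db$ is a finite-dimensional subspace of $J$, so it has a left unit $u\in J$. The element $f=r-ur$ satisfies
\begin{equation}\label{f}
fr=f,\qquad fDa=fDb=\{0\}.
\end{equation}
We show that these relations force $f=0$, so that $r=ur\in J$.

Suppose that $f\neq0$. The relations \eqref{f} persist under left translation and under restriction to $\Nb$, so we may assume that $f\in\A(\Nb)$. The set of edges $\Omega=\{ge\mid g\in\supp f\}$ is finite and nonempty. One of its members has all the others on the same side of it. After a left translation by an element of $\Nb$, this member is $e$. Then $f_0:=E_e(f)\neq0$. Interchanging $(v,a)$ and $(w,b)$ if necessary, we may assume that the other edges of $\Omega$ lie on the $v$-side of $e$.

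Let $k=d(w,e)$ and $c\in D$. If $g\in\supp(f_0cb)$, then $g\in\Nb_e\Nb_w$. Thus $gw$ is on the $w$-side of $e$ at distance $k$, and its distance from every other edge of $\Omega$ exceeds $k$. On the other hand, if $g\in\supp((f-f_0)cb)$, then $gw$ is at distance $k$ from an edge of $\Omega\setminus\{e\}$. The two supports are therefore disjoint, and $fcb=0$ implies $f_0cb=0$.

Applying $E_e$ gives $f_0DE_e(b)=\{0\}$, and so $f_0D=\{0\}$ by \eqref{D}. Hence $f_0=f_0r=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (i). Any $a\in J_v$ and $b\in J_w$ have units which are projections in $J_v$ and $J_w$, and these belong to $\Sigma$ by Lemma~\ref{coherent}. Proposition~\ref{obstruction} then gives $E_e(a)E_e(b)\in I\cap A_e=J_e$, which is (v).

Condition (v) implies (iii) by Lemma~\ref{units} and Proposition~\ref{positive}(a). Condition (iii) implies (ii) by Proposition~\ref{positive}(b) and Theorem~\ref{corner}, and (ii) implies (i). Finally, (iv) and (v) are equivalent by Lemmas~\ref{type}, \ref{units} and \ref{extremal}.
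\end{proof}

\begin{cor}\label{point}
Suppose that any finitely many conjugates of $H$ generate a group in which each of them has finite index. This holds in particular if $H\trianglelefteq N\trianglelefteq G$ for some $N$. Then \textnormal{(i)--(iv)} hold for every finite-dimensional unitary representation $\sigma$ of $H$.
\end{cor}

\begin{proof}
Hypothesis (H) holds for the normal closure of $H$ and a tree with one vertex, and (v) is vacuous. If $H\trianglelefteq N\trianglelefteq G$, the conjugates of $H$ normalise each other and are commensurable, so they have finite index in any finite product of them.
\end{proof}

\section{Applications}\label{s5}

We first show that, within our class, the hypothesis of Corollary~\ref{point} cannot be weakened.

\begin{prop}
Assume \textnormal{(H)}. If $\H_\sigma(G,H)$ has a largest $C^*$-completion for every $\sigma$ of finite range, then any finitely many conjugates of $H$ generate a group in which each of them has finite index.
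\end{prop}

\begin{proof}
Let $(L,M)$ be the completion from Proposition~\ref{completion} for the trivial representation and $Z=\emptyset$. Then $M$ is profinite. Its continuous finite-dimensional representations have finite range, and $(L,M)$ is a completion for each of them.

It suffices to show that conjugates $M_i=x_iMx_i\inv$, $1\leq i\leq n$, generate a compact group. We may assume that they are not all equal. Let $K=\bigcap M_i$, and write $e_S=\mu(S)\inv\chi_S$ for a compact open subgroup $S$. The functions $x_i\inv(e_K-e_{M_i})x_i$ lie in $R(M)$ and have integral zero. So they are linear combinations of coefficients of a single representation $\sigma$ without nonzero invariant vectors. For this $\sigma$ we have $e_K-e_{M_i}\in J$, and all elements of $J$ have integral zero.

By Theorem~\ref{main} and Lemma~\ref{type}, there is $u\in J$ with $(1-u)e_K=(1-u)e_{M_i}$ for all $i$. This function has integral one and compact support, and it is right invariant under every $M_i$. Hence the $M_i$ generate a compact group.
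\end{proof}

For characters of vertex stabilisers, the behaviour found by Hall turns out to be the rule.

\begin{prop}\label{vertex}
Let $G$ act on a locally finite tree, let $H$ be the stabiliser of a vertex $o$, and suppose that $H$ fixes no other vertex. If $\dim\sigma=1$, then $\H_\sigma(G,H)$ has a largest $C^*$-completion if and only if $\H_\sigma(G,H)=\C$.
\end{prop}

\begin{proof}
Take $N=G$, so that $M=L_o$ and $q=p_\sigma$. Put $D_{xo}=\C\,xqx\inv$ for $x\in L$, and $D_v=0$ at all other vertices. The function $q$ vanishes nowhere on $M$, and $M$ fixes no edge, so $D_v\cap A_e=0$ for every edge $e$ at $v$. The family is thus coherent, and Lemma~\ref{coherent} gives $J_e=0$ for all $e$.

Suppose that a largest completion exists, and let $x\in L\setminus M$. For an edge $e$ between $o$ and $xo$, condition (v) gives $E_e(q)E_e(xqx\inv)=0$. Since $M\cap xMx\inv\subseteq L_e$, evaluation at the identity yields
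$$
\int_{M\cap xMx\inv}\sigma(m)\overline{\sigma(x\inv mx)}\,d\mu(m)=0.
$$
So $\sigma(m)\neq\sigma(x\inv mx)$ for some $m\in M\cap xMx\inv$. For $f$ in the corner we have $\sigma(m)f(x)=f(x)\sigma(x\inv mx)$, whence $f(x)=0$. Thus the corner is $\C p_\sigma$. The converse is trivial.
\end{proof}

\begin{ex} (Baumslag--Solitar groups.)
Let $G=\langle a,t\mid ta^mt\inv=a^n\rangle$ with $|m|,|n|\geq2$, and let $H=\langle a\rangle$. Proposition~\ref{vertex} applies to the Bass--Serre tree. The element $x=tat\inv$ fixes the neighbour $to$ of $o$ and moves $o$. So $x\notin H$, and $H\cap xHx\inv$ is contained in $H\cap tHt\inv=\langle a^n\rangle$, which $x$ centralises. Hence, for every character $\sigma$, the formula $f(hxk)=\sigma(hk)$ defines a nonzero element of $\H_\sigma(G,H)$ supported on $HxH$. It follows that $\H_\sigma(G,H)$ has no largest $C^*$-completion for any character $\sigma$, of finite or infinite order.
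\end{ex}

The next result links the two phenomena studied in \cite{KLQ}, namely existence of a largest completion and fullness of the projection.

\begin{prop}
Let $G$ be a finitely generated virtually free group with no nontrivial finite normal subgroup, and let $H$ be a finite subgroup. Then $\H_\sigma(G,H)$ has a largest $C^*$-completion if and only if $p_\sigma$ is full in $C^*(G)\otimes\BV$.
\end{prop}

\begin{proof}
The group $G$ acts on a tree with finite stabilisers \cite{KPS}. So (H) holds with $N=G$, and $L=G$ and $\A=\C[G]$. If $p_\sigma$ is full, then $I=C^*(G)$ and (v) is trivial.

Conversely, suppose that $J$ has local units. We use two facts from \cite{Pa}. The group algebra of a free group embeds in a division ring, and $\C[G]$ is prime when $G$ has no nontrivial finite normal subgroup. By the first, $\C[G]$ embeds in a matrix algebra over a division ring. Therefore $J$ has the same left annihilator as some finite subset of it. A left unit $u\in J$ for this subset satisfies $(1-u)J=0$. By the second fact $u=1$, so $p_\sigma$ is full.
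\end{proof}

\begin{ex} ($p$-adic groups of rank one.)
A semisimple $p$-adic group of rank one acts on its Bruhat--Tits tree with compact open stabilisers, so Theorem~\ref{main} applies to every compact open subgroup $H$. Here a smooth $\sigma$ is a type exactly when the irreducible smooth representations containing a constituent of $\sigma$ form a union of Bernstein components \cite[\S3]{BK}.

Let $G=PGL_2(\Q_p)$, let $\sigma$ be trivial, and let $H$ be the image of the matrices in $GL_2(\Z_p)$ whose lower left entry is divisible by $p^n$, where $n\geq0$. By \cite{Ca}, an infinite-dimensional irreducible representation has a nonzero $H$-fixed vector if and only if its conductor exponent is at most $n$. On the infinite-dimensional members of the unramified principal series component, this exponent takes the values $0$ and $1$. On those of any other component it is constant.

The remaining irreducible representations are $\chi\circ\det$ with $\chi^2=1$, and $H$ fixes a nonzero vector only when $\chi$ is unramified. If $\chi$ is ramified with conductor exponent $c$, then $\chi\circ\det$ lies in a component with exponent $2c$. The least such $c$ is $1$ for odd $p$ and $2$ for $p=2$. Hence the Hecke algebra of $(G,H)$ has a largest $C^*$-completion if and only if
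$$
n=1,\qquad\text{or}\qquad p=2\text{ and }n\in\{2,3\}.
$$
\end{ex}

We finish by showing that without (H), neither of (i) and (iv) implies the other. In both examples $\sigma$ is trivial and $H$ is finite.

\begin{ex}\label{ex1} (A largest completion without a type.)
Let $\omega=e^{2\pi i/3}$, $\Lambda=\Z[\omega]$, $H=\langle\omega\rangle$ and $G=\Lambda\rtimes H$. The Hecke algebra is the commutative $*$-algebra $\C[\Lambda]^H$. Each of its characters comes from a homomorphism $\chi:\Lambda\to\C^\times$, unique up to the action of $H$.

If the character preserves the involution, then $\bar\chi\inv=\chi\circ h$ for some $h\in H$. So $\log|\chi|\circ h=-\log|\chi|$, and $h^3=1$ forces $|\chi|=1$. The character is then the action on the $H$-fixed line of the unitary representation $\Ind_\Lambda^G\chi$. Hence (ii) holds.

However, the augmentation ideal $\mathfrak m$ of $\C[\Lambda]=\C[G/H]$ is a $G$-submodule. Its quotient $\mathfrak m/\mathfrak m^2\cong\Lambda\otimes_\Z\C$ has no nonzero $H$-fixed vector, so $\sigma$ is not a type.
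\end{ex}

\begin{ex}\label{ex2} (A type without a largest completion.)
Let $G$ be the discrete free product $PSL_2(\R)*\langle t\rangle$, with $t$ of infinite order. Let $H=\{1,s\}$ for an involution $s\in PSL_2(\R)$. If $s$ acted as $-1$ on a nonzero $G$-module, the simple group $PSL_2(\R)$ would act by scalars, through a nontrivial character. This is impossible. So every nonzero module has a nonzero $H$-fixed vector. As $H$ is finite, every module is generated by such vectors, and $\sigma$ is a type.

For $g\in PSL_2(\R)$, extend the identity map of $PSL_2(\R)$ to $G$ by $t\mapsto g$, and compose with $PSL_2(\R)\cong SO_0(2,1)$. The vectors in $\C^3$ fixed by $s$ form a line on which the invariant Hermitian form is definite. It corresponds to the point $z$ of the hyperbolic plane fixed by $s$. The action on this line is a $*$-character of the Hecke algebra, with
$$
p_\sigma tp_\sigma\mapsto\cosh d(z,gz).
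$$
This is unbounded in $g$, so (i) fails. Since $G$ acts on a tree with trivial edge stabilisers, the condition on vertex stabilisers in (H) cannot be dropped.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BM} D. Barbasch and A. Moy, \emph{A unitarity criterion for $p$-adic groups}, Invent. Math. \textbf{98} (1989), 19--37.

\bibitem{BLRW} U. Baumgartner, M. Laca, J. Ramagge and G. Willis, \emph{Hecke algebras from groups acting on trees and HNN extensions}, J. Algebra \textbf{321} (2009), 3065--3088.

\bibitem{BIM} M. Burger, A. Iozzi and N. Monod, \emph{Equivariant embeddings of trees into hyperbolic spaces}, Int. Math. Res. Not. (2005), 1331--1369.

\bibitem{BK} C. J. Bushnell and P. C. Kutzko, \emph{Smooth representations of reductive $p$-adic groups: structure theory via types}, Proc. London Math. Soc. \textbf{77} (1998), 582--634.

\bibitem{CLT} P.-E. Caprace, A. Lou\'e and A. Thom, \emph{Metric structure in Hecke-induced modules for groups acting on buildings}, arXiv:2611.30901.

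\bibitem{Ca} W. Casselman, \emph{On some results of Atkin and Lehner}, Math. Ann. \textbf{201} (1973), 301--314.

\bibitem{Ci} D. Ciubotaru, \emph{Transfer of unitarity to Hecke algebras of Bernstein components}, arXiv:2612.27516.

\bibitem{Cu} R. Curtis, \emph{Hecke algebras associated with induced representations}, C. R. Acad. Sci. Paris, Ser. I \textbf{334} (2002), 31--35.

\bibitem{H} R. W. Hall, \emph{Hecke $C^*$-algebras}, Ph.D. thesis, Pennsylvania State University, 1999.

\bibitem{KLQ} S. Kaliszewski, M. B. Landstad and J. Quigg, \emph{Hecke $C^*$-algebras, Schlichting completions, and Morita equivalence}, Proc. Edinb. Math. Soc. \textbf{51} (2008), 657--695.

\bibitem{KPS} A. Karrass, A. Pietrowski and D. Solitar, \emph{Finite and infinite cyclic extensions of free groups}, J. Austral. Math. Soc. \textbf{16} (1973), 458--466.

\bibitem{LL} M. B. Landstad and N. S. Larsen, \emph{Generalised Hecke algebras and $C^*$-completions}, arXiv:math/0609386.

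\bibitem{MS} R. Meyer and M. Solleveld, \emph{Resolutions for representations of reductive $p$-adic groups via their buildings}, J. Reine Angew. Math. \textbf{647} (2010), 115--150.

\bibitem{P1} R. Palma, \emph{On enveloping $C^*$-algebras of Hecke algebras}, J. Funct. Anal. \textbf{264} (2013), 2704--2731.

\bibitem{P2} R. Palma, \emph{Quasi-symmetric group algebras and $C^*$-completions of Hecke algebras}, arXiv:1210.3807.

\bibitem{Pa} D. S. Passman, \emph{The algebraic structure of group rings}, Wiley, 1977.

\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{T} K. Tzanev, \emph{Hecke $C^*$-algebras and amenability}, J. Operator Theory \textbf{50} (2003), 169--178.

\end{thebibliography}

\end{document}
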